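\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof of the classification of locally finite cycles of linear mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-cycle of linear mappings is a linear representation of the oriented cycle with $n$ vertices. De Seguins Pazzis proved that the locally nilpotent $n$-cycles of countable dimension are classified by their cyclic Kaplansky invariants. We give a short proof of a stronger statement: the invariants determine the successive quotients of the height filtration, together with the maps between them, and every isomorphism of these quotients lifts to an isomorphism of cycles. Unlike the classical argument of Kaplansky and Mackey, the lifting needs no case distinction, no dimension count and no reduction to the reduced case. We also realize all the possible invariants by a direct construction, which yields the adapted basis theorem.
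\end{abstract}

\section{Introduction}

\subsection{The problem}

Fix a field $\F$ and an integer $n\geq 1$. We write $\N=\{0,1,2,\dots\}$, and $\omega_1$ for the set of countable ordinals. Finite sets count as countable, and $0$ does not count as a limit ordinal.

An \textbf{$n$-cycle}, or simply a \textbf{cycle}, consists of $\F$-vector spaces $U_k$ and linear maps $u_k:U_k\to U_{k+1}$, for $k\in\Z/n$. An \textbf{isomorphism} onto a cycle $(V_k,v_k)_k$ is a family of linear bijections $\varphi_k:U_k\to V_k$ with $\varphi_{k+1}u_k=v_k\varphi_k$. The cycle is \textbf{locally finite} if every vector of $U_0$ is killed by a non-zero polynomial in $u_{n-1}\cdots u_0$, and \textbf{locally nilpotent} if it is killed by a power of that endomorphism.

The problem is to classify the locally finite cycles of countable dimension. For $n=1$, the solution is the $\F[X]$-module version of the theorems of Ulm \cite{Ulm} and Zippin \cite{Zippin} on countable torsion abelian groups. The standard proof of Ulm's theorem is due to Kaplansky and Mackey \cite{KM,Kaplansky}. De Seguins Pazzis \cite{dSP} solved the problem for all $n$ by adapting their proof. Our purpose is to obtain his results by a simpler argument. We use neither the case $n=1$ nor any result of \cite{dSP}.

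\subsection{Reformulation in terms of graded spaces}

We regard a cycle as the graded space $U=\bigoplus_{k\in\Z/n}U_k$, equipped with the endomorphism $t$ that acts as $u_k$ on $U_k$. The same letter $t$ is used for all cycles. The vectors of $U_k$ are \textbf{homogeneous} of degree $k$. A subspace $A$ is \textbf{graded} if it is the sum of the spaces $A_k:=A\cap U_k$, and a linear map is graded if it preserves degrees. A \textbf{subcycle} is a $t$-stable graded subspace, and a \textbf{morphism} is a graded linear map that commutes with $t$.

Each $U_k$ is mapped into $U_0$ by a power of $t$. Hence a cycle is locally finite, or locally nilpotent, exactly when $t$ is.

\subsection{Reduction to the locally nilpotent case}\label{reductionSection}

We recall the reduction given in \cite{dSP}. Let $U$ be locally finite. The primary decomposition of the morphism $T:=t^n$ gives a canonical splitting $U=U_\nil\oplus U_\reg$ into subcycles, where $t$ is locally nilpotent on $U_\nil$ and bijective on $U_\reg$. Two cycles on which $t$ is bijective are isomorphic if and only if the restrictions of $T$ to degree $0$ are similar: a similarity $\varphi_0$ extends by $\varphi_k:=t^k\varphi_0t^{-k}$.

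Thus the classification of $U_\reg$ is a problem about a single endomorphism, to which we return in Section \ref{complementsSection}. The essential case is the locally nilpotent one.

\subsection{Layers and cyclic Kaplansky invariants}

Let $U$ be a cycle of countable dimension. Put
$$U^0:=U,\qquad U^{\alpha+1}:=tU^\alpha,\qquad U^\delta:=\bigcap_{\alpha<\delta}U^\alpha\quad\text{for limit ordinals $\delta$.}$$
This is a non-increasing chain of subcycles. Vectors taken from distinct sets $U^\alpha\setminus U^{\alpha+1}$ are linearly independent, so the chain is constant from some countable ordinal on. Its final value is denoted by $U^\infty$, and $U$ is \textbf{reduced} if $U^\infty=0$.

Set $\Omega:=\omega_1\cup\{\infty\}$, where $\infty$ is the greatest element and $\infty+1:=\infty$. Put $U^{>\alpha}:=U^{\alpha+1}$ for $\alpha\in\omega_1$, and $U^{>\infty}:=0$. Then
\begin{equation}\label{onto}
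tU^\alpha=U^{\alpha+1}\quad\text{and}\quad tU^{>\alpha}=U^{>\alpha+1}\qquad\text{for all $\alpha\in\Omega$.}
\end{equation}
The \textbf{height} $h(x)$ of a non-zero vector $x$ is the unique $\alpha\in\Omega$ such that $x\in U^\alpha\setminus U^{>\alpha}$. Vectors of pairwise distinct heights are linearly independent, so only finitely many heights occur in a finite-dimensional subspace.

\begin{Def}
The \textbf{layers} of $U$ are the graded spaces
$$G^\alpha(U):=U^\alpha/U^{>\alpha}\qquad(\alpha\in\Omega).$$
By \eqref{onto}, $t$ induces a surjection $G^\alpha(U)\to G^{\alpha+1}(U)$, again written $t$. We denote its kernel by $K^\alpha(U)$. The \textbf{cyclic Kaplansky invariants} of $U$ are the cardinals
$$\kappa_{k,\alpha}(U):=\dim K^\alpha(U)_k\qquad(k\in\Z/n,\ \alpha\in\Omega).$$
\end{Def}

These are exactly the invariants of \cite{dSP}. In particular, $\kappa_{k,\infty}(U)=\dim(U^\infty\cap\Ker u_k)$, so a locally nilpotent cycle is reduced if and only if $\kappa_{k,\infty}(U)=0$ for all $k$.

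\begin{Def}
An \textbf{isomorphism of layers} from $U$ to $V$ is a family $\theta$ of graded linear bijections $\theta_\alpha:G^\alpha(U)\to G^\alpha(V)$, for $\alpha\in\Omega$, such that $\theta_{\alpha+1}\,t=t\,\theta_\alpha$.
\end{Def}

An isomorphism of cycles induces an isomorphism of layers, and therefore preserves the invariants.

\subsection{Main results}

The main theorem of \cite{dSP} is the converse. Its reduced case is called there the Cyclic Kaplansky Theorem.

\begin{theo}[Classification Theorem]\label{mainTheo}
Two locally nilpotent cycles $U$ and $V$ of countable dimension are isomorphic if and only if $\kappa_{k,\alpha}(U)=\kappa_{k,\alpha}(V)$ for all $(k,\alpha)\in\Z/n\times\Omega$.
\end{theo}

It follows at once from the next two statements.

\begin{lemma}[Layer Lemma]\label{layerLemma}
If two locally nilpotent cycles of countable dimension have the same cyclic Kaplansky invariants, then there is an isomorphism of layers between them.
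\end{lemma}

\begin{theo}[Lifting Theorem]\label{liftingTheo}
Every isomorphism of layers between locally nilpotent cycles of countable dimension is induced by an isomorphism of cycles.
\end{theo}

We also give a short proof of the principal application in \cite{dSP}. An \textbf{adapted basis} of a cycle is a basis $B$ of homogeneous vectors such that $tB\subset B\cup\{0\}$.

\begin{theo}[Adapted Basis Theorem]\label{basisTheo}
Every locally nilpotent cycle of countable dimension has an adapted basis.
\end{theo}

Let us compare our method with the earlier ones. In the Kaplansky--Mackey proof, one first splits off $U^\infty$ and classifies it separately. One then extends a height-preserving map, defined on a finite-dimensional subcycle $A$, to a vector $x$ with $tx\in A$. This vector is normalized twice modulo $A$, to maximize first $h(x)$ and then $h(tx)$. The argument branches according to whether $h(tx)=h(x)+1$. When this equality fails, a dimension count in the Ulm spaces (our $K^\alpha$) supplies a new vector of $\Ker t$. In each branch one has to prove that the chosen image of $x$ also has maximal height in its coset. This scheme underlies \cite[Sections 2 and 3]{dSP}, Walker's simplified proof for totally projective groups \cite{Walker}, and recent work such as \cite[Section 3.2]{Melnikov}.

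From Kaplansky and Mackey we keep the back-and-forth construction and the first normalization. All the other steps just listed are replaced by the Layer Lemma, which only requires splitting surjections of vector spaces. The reason is that agreeing with a given isomorphism of layers is a \emph{linear} condition, whereas having equal heights is not.

Describing a module through successive quotients of its height filtration goes back to the Ulm factors of \cite{Ulm,Zippin}, and carrying maps between the Ulm spaces through the construction is also an old idea (see \cite{Walker} and \cite[\S77]{Fuchs}). What we add is to fix in advance an isomorphism of the whole layers, compatible with $t$. We know of no earlier proof that proceeds in this way.

Section \ref{classificationSection} contains the proofs of the Layer Lemma and the Lifting Theorem. In Section \ref{realizationSection} we determine which invariants occur, and we deduce Theorem \ref{basisTheo}.

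\section{The classification of locally nilpotent cycles}\label{classificationSection}

In Sections \ref{layerSection} and \ref{liftingSection}, the cycles $U$ and $V$ are locally nilpotent and have countable dimension.

\subsection{Proof of the Layer Lemma}\label{layerSection}

Write $G^\alpha=G^\alpha(U)$ and $K^\alpha=K^\alpha(U)$. For each $\alpha\in\Omega$, choose a graded projection $p_\alpha$ of $G^\alpha$ onto $K^\alpha$. Since $t$ is locally nilpotent, we can define a linear map
$$c_\alpha:G^\alpha\longrightarrow\bigoplus_{i\in\N}K^{\alpha+i},\qquad g\longmapsto\bigl(p_{\alpha+i}(t^ig)\bigr)_{i\in\N}.$$
We claim that it is bijective. As $t:G^\alpha\to G^{\alpha+1}$ is onto with kernel $K^\alpha$, the map $(p_\alpha,t):G^\alpha\to K^\alpha\times G^{\alpha+1}$ is bijective. Iterating, we get bijections
$$(p_\alpha,\ p_{\alpha+1}t,\ \dots,\ p_{\alpha+m-1}t^{m-1},\ t^m):G^\alpha\longrightarrow K^\alpha\times\cdots\times K^{\alpha+m-1}\times G^{\alpha+m}.$$
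So $c_\alpha$ maps $\{g\in G^\alpha:t^mg=0\}$ bijectively onto the sequences that vanish from index $m$ on. The claim follows by taking the union over $m$.

In these coordinates, the degree $k$ part of $G^\alpha$ is $\bigoplus_i(K^{\alpha+i})_{k+i}$, and $t$ is the shift $(z_0,z_1,\dots)\mapsto(z_1,z_2,\dots)$. The same description holds for $V$. If $U$ and $V$ have the same invariants, choose graded linear bijections $K^\alpha(U)\to K^\alpha(V)$ for all $\alpha\in\Omega$. Applied term by term, they give an isomorphism of layers. \qed

\subsection{Proof of the Lifting Theorem}\label{liftingSection}

Let $\theta$ be an isomorphism of layers from $U$ to $V$. For $\alpha\in\Omega$, consider the linear subspace
$$D^\alpha:=\bigl\{(x,y)\in U^\alpha\times V^\alpha:\ \theta_\alpha(x+U^{>\alpha})=y+V^{>\alpha}\bigr\}.$$
If $\beta<\alpha$, then $D^\alpha\subset U^{>\beta}\times V^{>\beta}\subset D^\beta$.

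A \textbf{partial lift} of $\theta$ is a morphism $\varphi:A\to V$, defined on a finite-dimensional subcycle $A$ of $U$, such that $(a,\varphi(a))\in D^{h(a)}$ for every non-zero homogeneous $a\in A$. Here heights are computed in $U$. Since the spaces $D^\beta$ decrease, this condition is equivalent to
\begin{equation}\label{partial}
(a,\varphi(a))\in D^\beta\qquad\text{for all $\beta\in\Omega$ and all homogeneous $a\in A\cap U^\beta$.}
\end{equation}
As each $\theta_\alpha$ is injective, $\varphi$ sends a non-zero homogeneous vector to a non-zero vector of the same height. Hence $\varphi$ is injective, and $\varphi^{-1}:\varphi(A)\to U$ is a partial lift of $\theta^{-1}$.

\begin{lemma}[One-Step Lemma]\label{stepLemma}
Let $\varphi:A\to V$ be a partial lift, and let $x\in U_k\setminus A$ satisfy $tx\in A$. Then $\varphi$ extends to a partial lift on $A\oplus\F x$.
\end{lemma}

\begin{proof}
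Only finitely many heights occur in the coset $x+A_k$. Replacing $x$ with another vector of that coset, we may assume that $\alpha:=h(x)$ is the greatest of them.

Choose $y_0\in V_k$ with $(x,y_0)\in D^\alpha$. The space $D^{\alpha+1}$ contains $(tx,ty_0)$, because $\theta$ commutes with $t$, and it contains $(tx,\varphi(tx))$, by \eqref{partial}. Hence $\varphi(tx)-ty_0\in V^{>\alpha+1}$. By \eqref{onto}, this vector equals $tz$ for some $z\in V^{>\alpha}$ of degree $k$. Then $y:=y_0+z$ satisfies
$$(x,y)\in D^\alpha\qquad\text{and}\qquad ty=\varphi(tx).$$
By the second relation, $x\mapsto y$ extends $\varphi$ to a morphism on $A\oplus\F x$.

Every new homogeneous vector is a non-zero multiple of some $x+a$ with $a\in A_k$. Put $\beta:=h(x+a)$. Since $\beta\leq\alpha$, we have $a=(x+a)-x\in U^\beta$. Thus $D^\beta$ contains both $(x,y)$ and $(a,\varphi(a))$, and therefore their sum $(x+a,y+\varphi(a))$. So the extension is a partial lift.
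\end{proof}

Let $x\in U$ be homogeneous, with $t^mx=0$. Apply the lemma successively to $t^{m-1}x,\dots,tx,x$, skipping the vectors that already lie in the domain. This shows that every partial lift extends to one whose domain contains $x$. By passing to inverses, every partial lift also extends to one whose range contains a given homogeneous vector of $V$.

Now take sequences $(x_i)$ and $(y_i)$ of homogeneous vectors that span $U$ and $V$. Start from the partial lift on the zero subcycle, and extend it at stage $i$ so that its domain contains $x_i$ and its range contains $y_i$. The union of these maps is an isomorphism $U\to V$, and it induces $\theta$ by \eqref{partial}. \qed

\medskip
This completes the proof of Theorem \ref{mainTheo}.

\subsection{Two complements}\label{complementsSection}

The Extension Theorem of \cite{dSP} was not needed above, but the same proof gives it, even for non-reduced cycles.

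\begin{cor}
Let $U$ and $V$ be locally nilpotent cycles of countable dimension with the same invariants. Let $\varphi:A\to A'$ be an isomorphism between finite-dimensional subcycles of $U$ and $V$ that preserves the heights, computed in $U$ and $V$, of non-zero homogeneous vectors. Then $\varphi$ extends to an isomorphism $U\to V$.
\end{cor}

\begin{proof}
Let $H_\alpha\subset G^\alpha(U)$ and $H'_\alpha\subset G^\alpha(V)$ be the images of $A\cap U^\alpha$ and $A'\cap V^\alpha$. Then $\varphi$ induces graded bijections $\eta_\alpha:H_\alpha\to H'_\alpha$ that commute with $t$. In particular, $\eta_\alpha$ maps $H_\alpha\cap K^\alpha(U)$ onto $H'_\alpha\cap K^\alpha(V)$. These subspaces are finite-dimensional and the invariants agree, so this restriction extends to a graded linear bijection $K^\alpha(U)\to K^\alpha(V)$.

Choose a graded projection of $H_\alpha$ onto $H_\alpha\cap K^\alpha(U)$, and transport it to $H'_\alpha$ by $\eta_\alpha$. Extend these two maps to graded projections of the layers onto $K^\alpha(U)$ and $K^\alpha(V)$. With these choices, the isomorphism of layers built in Section \ref{layerSection} extends every $\eta_\alpha$. So $\varphi$ is a partial lift of it, and the construction of Section \ref{liftingSection} can start from $\varphi$.
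\end{proof}

Next, let $U$ be a locally finite cycle of countable dimension, and let $T=t^n$. For a monic irreducible $p\in\F[X]$, let $M_p$ be the $p$-primary component of $U_0$ under $T$. Regard $M_p$ as a $1$-cycle with operator $p(T)$. Its spaces $K^\alpha$ are vector spaces over $L:=\F[X]/(p)$, and their dimensions over $L$ are the classical Kaplansky invariants $\kappa_\alpha(T_{|U_0},p)$.

\begin{cor}
A locally finite cycle $U$ of countable dimension is determined up to isomorphism by the cardinals $\kappa_{k,\alpha}(U_\nil)$ and $\kappa_\alpha(T_{|U_0},p)$, where $k\in\Z/n$, $\alpha\in\Omega$, and $p\neq X$ is monic irreducible.
\end{cor}

\begin{proof}
By Section \ref{reductionSection} and Theorem \ref{mainTheo}, it remains to see that each $\F[X]$-module $M_p$ is determined by its invariants. This classical fact is quoted in \cite{dSP}. It also follows from Theorem \ref{mainTheo}, by a change of field.

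Indeed, $M_p$ is a module over the $p$-adic completion $R$ of $\F[X]$. By Cohen's theorem \cite{Cohen}, a complete Noetherian local ring that contains a field has a subfield mapping isomorphically onto its residue field. Hence $R\simeq L[[Y]]$, with $p$ corresponding to $Y$. Thus a $p$-primary $\F[X]$-module is the same thing as an $L$-vector space with a locally nilpotent endomorphism. Moreover, $M_p$ has countable dimension over $L$, being a countable union of modules of finite length. Now apply Theorem \ref{mainTheo} over $L$, with $n=1$.
\end{proof}

\section{Which invariants occur}\label{realizationSection}

\subsection{Statement of the result}

\begin{Def}
A family $(m_{k,\alpha})$ of countable cardinals, indexed by $\Z/n\times\Omega$, is \textbf{admissible} if it has only countably many non-zero terms and satisfies the following condition: whenever $m_{k,\delta+l}>0$, with $\delta\in\omega_1$ a limit ordinal and $l\in\N$, the set $\{\beta<\delta:m_{k-l-1,\beta}>0\}$ is unbounded in $\delta$.
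\end{Def}

This is the contrapositive form of the condition in \cite{dSP}. The next theorem is proved there for reduced cycles, that is, when all the $m_{k,\infty}$ vanish.

\begin{theo}[Realization Theorem]\label{realizationTheo}
\begin{enumerate}[(a)]
\item The invariants of a locally nilpotent cycle of countable dimension form an admissible family.
\item Every admissible family is the family of invariants of a locally nilpotent cycle of countable dimension that has an adapted basis.
\end{enumerate}
\end{theo}

Realizing Ulm invariants by trees is a classical idea \cite{CH,Rogers,HRW}; see also Richman's constructive proof of Zippin's theorem \cite{Richman}. In \cite{dSP}, the trees are obtained by a transfinite induction that combines augmentations, pointed sums and two partitioning lemmas. We construct them in one step: we take one Jordan string for each unit of each invariant, and we link the strings by a greedy choice.

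\subsection{Proof of the Realization Theorem}

\begin{proof}[Proof of (a)]
The invariants are countable. Only countably many are non-zero, because the chain $(U^\alpha)$ is constant from a countable ordinal on.

Assume that $\kappa_{k,\delta+l}(U)>0$, where $\delta$ is a limit ordinal. As $t^l$ maps $G^\delta(U)_{k-l}$ onto $G^{\delta+l}(U)_k\neq0$, some $z\in U_{k-l}$ has height $\delta$. Let $\gamma<\delta$. Since $z\in U^{\gamma+1}$, we have $z=tx$ for some $x\in U^\gamma$ of degree $k-l-1$. Put $\beta:=h(x)$. Then $\gamma\leq\beta<\delta$, because $z\notin U^{\delta+1}$. Finally $tx\in U^\delta\subset U^{\beta+2}$, so the class of $x$ is a non-zero element of $K^\beta(U)$. Hence $\kappa_{k-l-1,\beta}(U)>0$.
\end{proof}

\begin{proof}[Proof of (b)]
The invariants are additive over direct sums. Consider the cycle with basis $(f_r)_{r\in\N}$, where $f_r$ has degree $k-r$, $tf_0=0$ and $tf_{r+1}=f_r$. Its only non-zero invariant is $\kappa_{k,\infty}=1$. Since copies of these cycles can be added at the end, we may assume that $m_{k,\infty}=0$ for all $k$.

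\medskip
\noindent\textbf{Step 1: The construction.}
Choose a list $(k_i,\alpha_i)_{i\in I}$, with $I\subset\N$, in which each pair $(k,\alpha)$ occurs $m_{k,\alpha}$ times. Write $\alpha_i=\delta_i+l_i$, where $\delta_i$ is zero or a limit ordinal and $l_i\in\N$. The set
$$P:=\{(i,\gamma):\ i\in I,\ \gamma<\delta_i\}$$
is countable. By admissibility, for each $(i,\gamma)\in P$ there are infinitely many $j\in I$ such that
\begin{equation}\label{link}
j>i,\qquad k_j=k_i-l_i-1,\qquad\gamma\leq\alpha_j<\delta_i.
\end{equation}
Enumerate $P$, and assign to each of its elements such an index $j$ that has not been used before. This defines an injection $\sigma:P\to I$.

Let $U$ have a basis of vectors $e_{i,r}$, for $i\in I$ and $0\leq r\leq l_i$. Give $e_{i,r}$ the degree $k_i-l_i+r$ and the \textbf{weight} $\delta_i+r$. Define
$$te_{i,r}:=e_{i,r+1}\quad(r<l_i),\qquad
te_{j,l_j}:=\begin{cases}e_{i,0}&\text{if $j=\sigma(i,\gamma)$,}\\ 0&\text{if $j\notin\sigma(P)$.}\end{cases}$$
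By \eqref{link}, $t$ raises degrees by $1$. It is locally nilpotent, because each string is finite and its last vector is either killed or sent to a string of smaller index. So $U$ is a locally nilpotent cycle of countable dimension with an adapted basis.

\medskip
\noindent\textbf{Step 2: The weights are the heights.}
For $\alpha\in\omega_1$, let $W^\alpha$ be spanned by the basis vectors of weight at least $\alpha$. Each basis vector is killed by $t$ or sent to one of greater weight, so $tW^\alpha\subset W^{\alpha+1}$.

Conversely, let $e_{i,r}$ have weight greater than $\alpha$. If $r>0$, it is the image of $e_{i,r-1}\in W^\alpha$. If $r=0$, then $(i,\alpha)\in P$, and $e_{i,0}$ is the image of $e_{j,l_j}\in W^\alpha$, where $j=\sigma(i,\alpha)$. Hence $tW^\alpha=W^{\alpha+1}$.

Also $W^0=U$, and $W^\delta=\bigcap_{\alpha<\delta}W^\alpha$ for limit ordinals $\delta$. Therefore $U^\alpha=W^\alpha$ for all $\alpha\in\omega_1$, and $U^\infty=0$.

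\medskip
\noindent\textbf{Step 3: The invariants.}
By Step 2, the classes of the basis vectors of weight $\alpha$ form a basis of $G^\alpha(U)$. The classes of the $e_{i,r}$ with $r<l_i$ are sent by $t$ to distinct basis vectors of $G^{\alpha+1}(U)$. The remaining classes are those of the $e_{j,l_j}$ with $\alpha_j=\alpha$. They are sent to zero, because in \eqref{link} the limit ordinal $\delta_i$ is greater than $\alpha_j+1$. So they form a basis of $K^\alpha(U)$. As $e_{j,l_j}$ has degree $k_j$, we conclude that $\kappa_{k,\alpha}(U)=m_{k,\alpha}$.
\end{proof}

\subsection{Proof of the Adapted Basis Theorem}

Let $U$ be a locally nilpotent cycle of countable dimension. By Theorem \ref{realizationTheo}, some locally nilpotent cycle $V$ of countable dimension has an adapted basis and the same invariants as $U$. Theorem \ref{mainTheo} gives an isomorphism $V\to U$, which carries that basis to an adapted basis of $U$. \qed

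\end{document}
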